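\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,top=3.2cm,bottom=3.2cm,left=26mm,right=26mm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\ban}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Sym}{Sym}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

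\begin{document}

\title{The Michor--Mumford conjecture beyond H-type groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Michor--Mumford conjecture predicts that a weak Riemannian metric with degenerate geodesic distance has unbounded sectional curvature. We show that it is false, even for left invariant metrics on contractible Hilbert Lie groups. One such group is flat, admits the Levi-Civita covariant derivative and has degenerate distance. Others have any prescribed constant curvature, in the sense of Arnold's formula, and identically vanishing distance. We also prove two positive results. The conjecture holds for all weak, left invariant metrics on simply connected nilpotent groups of any step, which extends the theorem of Magnani and Tiberio on Hilbertian H-type groups. On a nonabelian Banach Lie group admitting the Levi-Civita covariant derivative, an identically vanishing distance forces unbounded curvature. A metric on $\ell^2$ shows that the last statement fails without invariance.
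\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Riemannian metric on an infinite dimensional manifold is \emph{weak} when its scalar products are not required to induce the topology of the tangent spaces. The geodesic distance of such a metric need not separate points. We call it \emph{degenerate} if it is zero on some pair of distinct points, and we say that it \emph{vanishes identically} if it is zero on every pair. This behavior was discovered on groups of diffeomorphisms and on spaces of submanifolds \cite{EP93,MM05}, and it also occurs on $\ell^2$ \cite{MT20}. We refer to \cite{BHP20} for further examples.

In the examples of Michor and Mumford \cite{MM05}, the vanishing of the distance comes together with arbitrarily large positive curvature. The expectation that the first phenomenon requires the second is known as the Michor--Mumford conjecture. For Lie groups, Magnani and Tiberio \cite{MT24} formulated it as follows: \emph{if a weak, left invariant Riemannian metric has degenerate geodesic distance, then its sectional curvature is unbounded from above}.

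After treating a metric on the infinite dimensional Heisenberg group \cite{MT23}, they proved this statement for graded metrics on Hilbertian H-type groups \cite[Theorem~1.1]{MT24}, and asked about larger classes of groups. H-type groups are nilpotent of step two, with finite dimensional center. More recently, Lu \cite{Lu26} studied the nondegeneracy of the distance on Banach manifolds with locally bounded curvature, under an additional hypothesis on the existence of geodesic balls.

Our first result disproves the conjecture. As in \cite{MT24}, the curvature of a left invariant metric is computed by Arnold's formula, which involves the so-called $B$-adjoint vectors, see Section~\ref{sect:weak}.

\begin{theorem}[Failure of the conjecture]\label{thm:false}
The following objects exist.
\begin{enumerate}
\item A two step solvable Hilbert Lie group, diffeomorphic to $\ell^2$, with a weak, left invariant metric that admits the Levi-Civita covariant derivative, is flat, and has degenerate geodesic distance.
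\item For each $\kappa\in\R$, a Hilbert Lie group, diffeomorphic to $\ell^2$, with a weak, left invariant metric whose sectional curvature equals $\kappa$ on every plane and whose geodesic distance vanishes identically. All its $B$-adjoint vectors exist in the metric completion of the Lie algebra.
\item A smooth weak Riemannian metric on $\ell^2$ that admits the Levi-Civita covariant derivative, has sectional curvature in $[-1,1]$, and has identically vanishing geodesic distance.
\end{enumerate}
\end{theorem}

The group in (2) is the closure of an increasing union of finite dimensional nilpotent groups. It is built by alternating two extensions. The first corrects the curvature through the Gauss equation. The second shortens all distances and leaves the curvature unchanged. It uses short commutators, which are also behind the shrinking curves of \cite{MT23,MT24}.

The steps of these nilpotent groups necessarily tend to infinity, since the conjecture is true in every finite step. Already in H-type groups Arnold's formula need not apply to all planes. We therefore state the result for the \emph{upper curvature} $\overline K$, the upper limit of the finite dimensional truncations of that formula. It equals the sectional curvature $K$ whenever the formula applies.

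\begin{theorem}[Nilpotent groups]\label{thm:nil}
Let $\g$ be a locally convex nilpotent Lie algebra, regarded as a Lie group through the Baker--Campbell--Hausdorff formula, with any weak, left invariant Riemannian metric. Then $\overline K$ is bounded from above if and only if the Lie product is bounded with respect to the metric. In this case the geodesic distance separates points. Hence a degenerate distance forces $\sup\overline K=+\infty$.
\end{theorem}

No grading is assumed and the center may be infinite dimensional. For H-type groups we obtain the exact conclusion of \cite[Theorem~1.1]{MT24} for all weak, left invariant metrics, see Corollary~\ref{cor:Htype}.

One may ask for a single group that has both the covariant derivative of Theorem~\ref{thm:false}(1) and the identically vanishing distance of Theorem~\ref{thm:false}(2). Our last result excludes this. It proves a form of the conjecture with no nilpotency assumption and no assumption on geodesics.

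\begin{theorem}[Banach Lie groups]\label{thm:banach}
Let $G$ be a connected Banach Lie group with a weak, left invariant metric that admits the Levi-Civita covariant derivative and has bounded sectional curvature. Then $\Ad_p$ preserves the metric for each $p$ at distance zero from the unit element. If the distance vanishes identically, then $G$ is abelian, and it is not simply connected unless it is trivial.
\end{theorem}

Thus, on a nonabelian Banach Lie group with Levi-Civita covariant derivative, an identically vanishing distance implies unbounded curvature. The three parts of Theorem~\ref{thm:false} show, respectively, that here one cannot replace ``identically vanishing'' by ``degenerate'', omit the covariant derivative, or omit the invariance of the metric. The abelian exception does occur, see Example~\ref{ex:torus}. We do not know whether an upper curvature bound suffices in Theorem~\ref{thm:banach}, nor whether that theorem extends beyond Banach Lie groups.

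\section{Weak metrics and sectional curvature}\label{sect:weak}

Let $G$ be a connected Lie group with unit element $e$ and Lie algebra $\g$. A \emph{weak, left invariant metric} is given by a continuous scalar product $\ban{\cdot,\cdot}$ on $\g$. Its norm is denoted by $|\cdot|$, and $H$ is the completion of $(\g,|\cdot|)$. The symbol $\|\cdot\|$ is reserved for Banach norms defining the manifold topology. The geodesic distance $d$ is the infimum of the lengths of piecewise smooth curves. By left invariance,
\begin{equation}\label{eq:dist}
d(e,pq)\le d(e,p)+d(e,q)\qquad\text{and}\qquad d(e,\exp x)\le|x|.
\end{equation}
We abbreviate Baker--Campbell--Hausdorff as BCH.

\subsection{Arnold's formula}
For $x,y\in\g$ we consider the linear functionals on $\g$
\[
B(y,x):w\mapsto\ban{[x,w],y},\qquad U(x,y)=-\tfrac12\big(B(x,y)+B(y,x)\big).
\]
A functional that is bounded for $|\cdot|$ is identified with the vector of $H$ representing it. In this case $B(y,x)$ is the \emph{$B$-adjoint vector}. If $U(x,x)$, $U(x,y)$ and $U(y,y)$ belong to $H$, we set
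\begin{align}
k(x,y)&=|U(x,y)|^2-\ban{U(x,x),U(y,y)}+q(x,y),\label{eq:arnold}\\
q(x,y)&=-\tfrac34|[x,y]|^2-\tfrac12\ban{[x,[x,y]],y}-\tfrac12\ban{[y,[y,x]],x}.\notag
\end{align}
The \emph{sectional curvature} of the plane $\Pi=\spn\{x,y\}$ is $K(\Pi)=k(x,y)/|x\wedge y|^2$. This is Arnold's formula \cite{Arn66}. In \cite{MT24} it is used when the $B$-adjoint vectors lie in $\g$, and \eqref{eq:arnold} has the same value on those planes. Completed tangent spaces also appear in the curvature computations of \cite{MMM13}.

If the Levi-Civita covariant derivative exists, Koszul's formula shows that $U$ takes values in $\g$ and that on left invariant fields the derivative is
\begin{equation}\label{eq:Gamma}
\Gamma_xy=\tfrac12[x,y]+U(x,y).
\end{equation}
Each $\Gamma_x$ is skew-symmetric and $\Gamma_xy-\Gamma_yx=[x,y]$. The Riemann tensor is $R(x,y)=[\Gamma_x,\Gamma_y]-\Gamma_{[x,y]}$, and $k(x,y)=\ban{R(x,y)y,x}$.

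\subsection{The upper curvature}
Let $F$ range over the finite dimensional subspaces of $\g$, directed by inclusion. For a functional $\varphi$ on $\g$, let $\varphi_F\in F$ represent $\varphi|_F$, and put $|\varphi|=\sup_F|\varphi_F|\in[0,+\infty]$. Define $k_F(x,y)$ by \eqref{eq:arnold}, with $U_F$ in place of $U$. When $F$ is a subalgebra containing $x$ and $y$, this is the curvature numerator of the finite dimensional group of $F$. For every plane $\Pi=\spn\{x,y\}$ we set
\[
\overline K(\Pi)=\limsup_F\frac{k_F(x,y)}{|x\wedge y|^2}\in[-\infty,+\infty].
\]
The quotient does not depend on the basis of $\Pi$. If the three functionals in \eqref{eq:arnold} lie in $H$, then it converges to $K(\Pi)$. It also converges when $x$ is central, since then $k_F(x,y)=|U(x,y)_F|^2$ increases with $F$.

\section{Degenerate geodesic distances with bounded curvature}

In this section we prove Theorem~\ref{thm:false}.

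\subsection{Flat groups}
We begin with an elementary example, which is not simply connected.

\begin{example}\label{ex:torus}
Consider $|x|^2=\sum_n4^{-n}x_n^2$ on $\ell^2$. Let $(q_n)$ list the finitely supported rational sequences, each infinitely many times, with $q_n$ supported in $\{1,\dots,n-1\}$. Let $\Lambda$ be the additive group generated by the vectors $e_n+q_n$. The last nonzero coordinate of a nonzero element of $\Lambda$ is an integer, so $\Lambda$ is discrete in $\ell^2$. Since $|e_n|\to0$, it is dense for $|\cdot|$. The abelian Hilbert Lie group $\ell^2/\Lambda$ is therefore flat, with $d\equiv0$.

Its geodesics exist for all times. In particular, the geodesic balls in a criterion like that of \cite{Lu26} must provide more than a uniform existence time for geodesics.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:false}(1)]
Let $E$ be the Hardy space $H^2$ of the unit disc, regarded as a real Hilbert space, with the continuous scalar product
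\[
\ban{f,g}=\operatorname{Re}\int_{-1/2}^{1/2}f(t)\overline{g(t)}\,dt.
\]
It is positive definite by the identity theorem. Let $V=\{f\in E:f(i/2)=0\}$. For $\zeta=a+ib$ define $m_\zeta(z)=i(b-2az)$. Then $m_\zeta(i/2)=\zeta$, and $m_\zeta$ is purely imaginary on the real axis. Multiplication by $e^{m_\zeta}$ is thus a bounded operator on $E$ that preserves $V$ and $\ban{\cdot,\cdot}$. The space $G=\C\times V$ with the product
\[
(\zeta,v)(\zeta',v')=(\zeta+\zeta',v+e^{m_\zeta}v')
\]
is a two step solvable Hilbert Lie group. It acts on $E$ by the affine isometries $f\mapsto e^{m_\zeta}f+v$.

Consider the orbit map $\Phi(\zeta,v)=e^{m_\zeta}+v$ of the constant function $1$. Its differential at $e$ is $(\zeta,v)\mapsto m_\zeta+v$, which is an isomorphism onto $E$. By equivariance $\Phi$ is a local diffeomorphism, and the pullback of $\ban{\cdot,\cdot}$ is a weak, left invariant metric on $G$. In the charts given by $\Phi$ this metric is constant. Hence it admits the Levi-Civita covariant derivative and it is flat.

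The polynomials $h_n(z)=2^{-n}(1-4z^2)^n$ satisfy $h_n(i/2)=1$ and $|h_n|\le2^{-n}$. The curves
\[
\gamma_n(t)=\big(2\pi it,\,(e^{2\pi it}-1)(h_n-1)\big)\in G,\qquad t\in[0,1],
\]
join $e$ to $(2\pi i,0)$, and $\Phi(\gamma_n(t))=1+(e^{2\pi it}-1)h_n$. Their lengths are $2\pi|h_n|\to0$, so $d(e,(2\pi i,0))=0$.
\end{proof}

\subsection{Extensions of nilpotent Lie algebras}
In this subsection all Lie algebras are finite dimensional, nilpotent and equipped with a scalar product. We identify them with their BCH groups. An \emph{extension} of $\n$ is such an algebra $\n'=\n\ltimes I$, with $I\ne0$, whose scalar product extends that of $\n$. The ideal $I$ need not be orthogonal to $\n$. An extension of an extension is again an extension.

We regard $B$ as a linear map on $\n\otimes\n$ and write $x\circ y=\frac12(x\otimes y+y\otimes x)$. On $\n\otimes\n$, the corresponding map of $\n'$ splits as $B'=B+B^\perp$, where $B^\perp$ takes values in $\n^\perp$. For $x,y\in\n$, formula \eqref{eq:arnold} gives the Gauss equation
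\begin{equation}\label{eq:gauss}
k'(x,y)=k(x,y)+|B^\perp(x\circ y)|^2-\ban{B^\perp(x\otimes x),B^\perp(y\otimes y)}.
\end{equation}

\begin{lemma}[Shortening]\label{lem:short}
For each $\eps>0$ there is an extension $\n'$ of $\n$ such that $B^\perp=0$ and $d'(0,x)\le\eps(1+|x|)$ for all $x\in\n$.
\end{lemma}

\begin{proof}
Let $\n_{(1)},\n_{(2)}$ be two copies of the adjoint module of $\n$, and let $x_1,x_2$ denote the copies of $x\in\n$. On $I=\n_{(1)}\oplus\n_{(2)}\oplus\R r$ set $[r,x_1]=x_2$, all other brackets between the summands and within them being zero. With $[\n,r]=0$, the algebra $\n$ acts on $I$ by nilpotent derivations, so $\n'=\n\ltimes I$ is nilpotent. We declare the four summands of
\[
\n'=\n\oplus\{x_2-x:x\in\n\}\oplus\n_{(1)}\oplus\R r
\]
to be orthogonal, with $|x_2-x|=|x_1|=\eta|x|$ and $|r|=\eta$, where $\eta=\eps/3$. Then $[\n,\n^\perp]\subset\n^\perp$, hence $B^\perp=0$.

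Since $[x,x_2]=0$, we have $x=(x-x_2)\cdot x_2$ in the group. Moreover $x_2$ is the group commutator of $r$ and $x_1$. By \eqref{eq:dist}, $d'(0,x)\le\eta|x|+2\eta+2\eta|x|$.
\end{proof}

\begin{lemma}[Prescribing the normal part]\label{lem:prescribe}
Let $\n\ne0$ and let $Q$ be a scalar product on $\n\otimes\n$. There is an extension of $\n$ such that $\ban{B^\perp(\tau),B^\perp(\tau')}=Q(\tau,\tau')$ for all $\tau,\tau'\in\n\otimes\n$.
\end{lemma}

\begin{proof}
Write $Q=\sum_{i=1}^mb_i\otimes b_i$, where $b_1,\dots,b_m$ is a basis of $(\n\otimes\n)^*$. By the theorem of Birkhoff and Ado \cite{Bir37}, $\n$ has a faithful representation by nilpotent endomorphisms of a finite dimensional space $Y$. Let $I=\End(Y)^m$, as an abelian algebra on which $\n$ acts by left multiplication. Then $\n'=\n\ltimes I$ is nilpotent.

Let $\nu_i$ be the identity of the $i$-th factor. The map $x\mapsto[x,\nu_i]$ is injective and its image does not contain $\nu_i$. So there is a linear map $\theta:I\to\n$ with
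\[
\theta\nu_i=0\qquad\text{and}\qquad\ban{\theta[x,\nu_i],y}=b_i(y\otimes x)\quad\text{for all }x,y\in\n\text{ and all }i.
\]
Put $N=\{v-\theta v:v\in I\}$. The projection $\pi:\n'\to\n$ along $N$ agrees with $\theta$ on $I$. For $w\in N$ define $b_w(y\otimes x)=\ban{\pi[x,w],y}$. We have $\nu_i\in N$ and $b_{\nu_i}=b_i$. Hence $N=\spn\{\nu_i\}\oplus N_0$, where $N_0=\{w:b_w=0\}$.

Extend the scalar product so that $\n$, $\spn\{\nu_i\}$ and $N_0$ are mutually orthogonal and the $\nu_i$ are orthonormal. Then $\ban{B^\perp(\tau),w}=b_w(\tau)$ for all $w\in N$. Therefore $B^\perp(\tau)=\sum_ib_i(\tau)\nu_i$.
\end{proof}

The solvability of the Gauss equations in large codimension is classical, see \cite{BBG83}. We need a solution that is small on a given subspace.

\begin{lemma}\label{lem:gauss}
Let $W_0$ be a subspace of a Euclidean space $W$. Let $T$ be an algebraic curvature tensor on $W$ with $T(x,y,y,x)=0$ for $x,y\in W_0$, and let $\eps>0$. There is a scalar product $Q$ on $W\otimes W$ such that
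\begin{equation}\label{eq:Q}
Q(x\circ y,x\circ y)-Q(x\otimes x,y\otimes y)=T(x,y,y,x)\qquad\text{for all }x,y\in W,
\end{equation}
and $Q(\tau,\tau)\le\eps^2|\tau|^2$ for all $\tau\in W_0\otimes W_0$.
\end{lemma}

\begin{proof}
We make the skew-symmetric tensors orthogonal to $\Sym^2W$ and give them $\eps^2$ times their standard scalar product. It remains to define $Q$ on $\Sym^2W$. The formula
\[
Q_0(a\circ b,c\circ d)=-\tfrac13\big(T(a,c,d,b)+T(a,d,c,b)\big)
\]
defines a symmetric bilinear form with
\[
Q_0(x\circ y,x\circ y)=\tfrac13T(x,y,y,x),\qquad Q_0(x\otimes x,y\otimes y)=-\tfrac23T(x,y,y,x).
\]
Thus $Q_0$ satisfies \eqref{eq:Q}, and its restriction to $\Sym^2W_0$ is zero. Write $\tau=\tau_0+\tau_1$, with $\tau_0\in\Sym^2W_0$ and $\tau_1\perp\Sym^2W_0$. For some constant $C$ we get $Q_0(\tau,\tau)\ge-C|\tau_0||\tau_1|-C|\tau_1|^2$.

For $0<\delta\le\lambda$, let $g$ be the scalar product obtained by multiplying that of $W$ by $\delta$ on $W_0$ and by $\lambda$ on $W_0^\perp$. Set
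\[
Q_1(a\circ b,c\circ d)=g(a,c)g(b,d)+g(a,d)g(b,c)+g(a,b)g(c,d).
\]
This expression is symmetric in all four vectors, so it contributes zero to the left side of \eqref{eq:Q}. The last term is a nonnegative form, hence $Q_1(\tau,\tau)\ge2\delta^2|\tau_0|^2+2\delta\lambda|\tau_1|^2$. On $\Sym^2W_0$ we have $Q_1(\tau,\tau)\le(2+\dim W_0)\delta^2|\tau|^2$. Fix $\delta$ with $(2+\dim W_0)\delta^2\le\eps^2$. Then $Q=Q_0+Q_1$ is positive definite for large $\lambda$.
\end{proof}

\subsection{Groups of constant curvature}
Let $\n_0=0$, $\n_1=I_1=\R$, and let $\n_j=\n_{j-1}\ltimes I_j$ be a sequence of extensions. We write $\n_\infty=\bigcup_j\n_j$ and denote its completion by $H$. The next proposition produces a Hilbert Lie group. The convergence of the BCH series in it is an instance of a general fact about quasinilpotent Lie algebras \cite{Woj98}; we give a direct argument.

\begin{proposition}\label{prop:complete}
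Suppose that $B(y,x)\in H$ for all $x,y\in\n_\infty$. Then $\n_\infty$ is a dense subalgebra of a separable Hilbert Lie algebra $\M$ with the following properties. The BCH series converges everywhere and makes $\M$ a Lie group. The form $\ban{\cdot,\cdot}$ extends to a continuous scalar product on $\M$. The map $B$ extends to a continuous bilinear map $\M\times\M\to H$.
\end{proposition}

\begin{proof}
Let $P_j$ be the orthogonal projection of $H$ onto $\n_j$. We choose inductively Euclidean norms $\|\cdot\|$ on the $I_j$, and give $\n_j=I_1\oplus\dots\oplus I_j$ their $\ell^2$-sum. We require that, for $v\in I_j$ and $x\in\n_j$,
\begin{equation}\label{eq:norms}
\begin{gathered}
\|[x,v]\|\le4^{-j}\|x\|\|v\|,\qquad |B(x,v)|+|B(v,x)|\le4^{-j}\|x\|\|v\|,\\
|v|\le4^{-j}\|v\|,\qquad\|P_{j-1}v\|\le4^{-j}\|v\|.
\end{gathered}
\end{equation}
By Engel's theorem, $\n_{j-1}$ acts on $I_j$ by strictly triangular matrices in some basis. Rescaling the basis vectors, we find a Euclidean norm with $\|[a,v]\|\le\frac124^{-j}\|a\|\|v\|$ for $a\in\n_{j-1}$. This inequality survives when we multiply the norm of $I_j$ by a constant. For a large constant, the same inequality holds for $a\in I_j$, and all of \eqref{eq:norms} follows.

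Let $\M$ be the $\ell^2$-sum of all the $I_j$. Write $x=\sum_jx_j$ and $x^{(m)}=\sum_{j\le m}x_j$. The maps $x\mapsto x^{(m)}$ are homomorphisms on $\n_\infty$, so $[x,y]_j=[x^{(j)},y_j]+[x_j,y^{(j-1)}]$. Summing over $j>m$, we obtain
\begin{equation}\label{eq:tail}
\big\|[x,y]-[x,y]^{(m)}\big\|\le4^{-m}\|x\|\|y\|\qquad\text{for all }m\ge0.
\end{equation}
The case $m=0$ shows that the Lie product extends continuously to $\M$.

If $\n_m$ has step $s$, then every nested bracket of length greater than $s$ projects to zero in $\n_m$. By \eqref{eq:tail}, a nested bracket of $l>s$ unit vectors has norm at most $4^{-m(l-s)}$. In Dynkin's form of the BCH series, the absolute values of the coefficients of degree $l$ have sum at most $C^l$, for a universal $C$. Since $m$ is arbitrary, the series converges normally on bounded sets and defines an analytic product. The group axioms hold on every $\n_j$, hence on $\M$.

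By \eqref{eq:norms}, the inclusion $\n_\infty\to H$ extends to a bounded map $\iota:\M\to H$. So does $B$, because $B(y,x)=\sum_j\big(B(y^{(j)},x_j)+B(y_j,x^{(j-1)})\big)$. It remains to show that $\iota$ is injective. The operator $Sy=\sum_jP_{j-1}y_j$ on $\M$ has norm at most $1/3$, so each $x\in\M$ has the form $y-Sy$. Then $\iota x=\sum_j(y_j-P_{j-1}y_j)$ is a sum of mutually orthogonal vectors. If $\iota x=0$, then $y_j\in I_j\cap\n_{j-1}=0$ for all $j$, and $x=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:false}(2)]
We use the index $j$ for the objects associated with $\n_j$. We construct the extensions so that, for all $j\ge1$,
\begin{enumerate}
\item[(a)] $k_{j+1}(x,y)=\kappa|x\wedge y|^2$ for $x,y\in\n_j$;
\item[(b)] $|B_{j+1}(y,x)-B_j(y,x)|\le2^{-j}|x||y|$ for $x,y\in\n_{j-1}$;
\item[(c)] $d_{j+1}(0,x)\le2^{-j}(1+|x|)$ for $x\in\n_j$.
\end{enumerate}
Given $\n_j$, let $T$ be the algebraic curvature tensor with $T(x,y,y,x)=\kappa|x\wedge y|^2-k_j(x,y)$. This expression vanishes on $\n_{j-1}$, by the previous step or because $j=1$. Apply Lemma~\ref{lem:gauss} with $W=\n_j$, $W_0=\n_{j-1}$ and $\eps=2^{-j}$, and then Lemma~\ref{lem:prescribe}. By \eqref{eq:gauss}, the resulting extension $\n'$ satisfies (a) and (b). Let $\n_{j+1}$ be the extension of $\n'$ given by Lemma~\ref{lem:short} with $\eps=2^{-j}$. It preserves (a) and (b), and it satisfies (c).

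By (b), for $x,y\in\n_\infty$ the vectors $B_j(y,x)$ converge in $H$, and their limit represents the functional $B(y,x)$. Let $\M$ be the group of Proposition~\ref{prop:complete}. By (a), $k(x,y)=\lim_jk_j(x,y)=\kappa|x\wedge y|^2$ on $\n_\infty$. By continuity, $B(y,x)$ is the $B$-adjoint vector for all $x,y\in\M$, and the same identity for $k$ holds on $\M$.

Each $\n_j$ is a subgroup of $\M$ with the induced metric. So (c) gives $d(0,x)=0$ for $x\in\n_\infty$. Finally $d(x',x)\le\|(-x')\cdot x\|\to0$ as $x'\to x$ in $\M$, by \eqref{eq:dist}. Hence $d\equiv0$.
\end{proof}

\subsection{A metric on \texorpdfstring{$\ell^2$}{l2}}
We use the relative form of Gromov's $h$-principle on open manifolds \cite[Section~7.2]{EM02}. Consider an open, diffeomorphism invariant differential relation for sections of a natural bundle over $\R^N$, and a compact polyhedron $Z\subset\R^N$ with connected complement. If the relation has a formal solution that is holonomic near $Z$, then it has a genuine solution that agrees with it near $Z$.

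\begin{lemma}\label{lem:h}
Let $n\ge2$, let $g$ be a Riemannian metric on $\R^n$ with $|K|<1$, let $0\ne p\in(-n,n)^n$, and let $\eps>0$. There are $a\in(0,\eps)$ and a metric $g'$ on $\R^{n+1}$ with $|K|<1$ such that $g'=g+a^2dx_{n+1}^2$ on $[-n,n]^{n+1}$, and $0$ is joined to $(p,0)$ by a curve in $(-n-1,n+1)^{n+1}$ of $g'$-length $\eps$.
\end{lemma}

\begin{proof}
Put $D=[-n,n]^{n+1}$, $L=2n+2$ and $a=\eps/L$. Take a smooth embedded arc $c:[0,L]\to(-n-1,n+1)^{n+1}$ with $c(s)=(0,s)$ for $s\le n+\frac12$, with $c(s)=(p,s-L)$ for $s\ge n+\frac32$, and disjoint from $D$ in between. Let $\phi_0,\phi_p$ be normal coordinates of $g$ at $0$ and $p$. For a suitable choice of their orientations, the arc has a tubular parametrization $\Psi(y,s)$, with $y$ near $0\in\R^n$ and $\Psi(0,s)=c(s)$, which equals $(\phi_0(y),s)$ for $s\le n+\frac14$ and $(\phi_p(y),s-L)$ for $s\ge n+\frac74$. Let $\chi:\R\to[0,1]$ be smooth, equal to $0$ on the first range and to $1$ on the second. On the tube consider the metric
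\[
a^2ds^2+(1-\chi(s))\,\phi_0^*g+\chi(s)\,\phi_p^*g.
\]
Together with $g+a^2dx_{n+1}^2$ near $D$, it defines a metric near $Z=D\cup c([0,L])$, for which $c$ has length $\eps$.

Both $\phi_0^*g$ and $\phi_p^*g$ are Euclidean up to $O(|y|^2)$. So along $y=0$ the curvature tensor is a convex combination of those of the two product metrics. Hence $|K|<1$ near $Z$.

Extend this metric from a neighborhood of $Z$ to $\R^{n+1}$, and let $R$ be its curvature tensor. Take a cutoff function $0\le\psi\le1$, equal to $1$ near $Z$ and supported where $|K|<1$. For a fixed $1$-jet, the curvature is an affine function of the second derivatives, onto the space of algebraic curvature tensors. Adding to the second derivatives a term linear in $(1-\psi)R$, we thus obtain a field of $2$-jets with curvature $\psi R$. It is a formal solution of $|K|<1$ and it is holonomic near $Z$. The complement of $Z$ is connected, since $n+1\ge3$. The $h$-principle gives $g'$.
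\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:false}(3)]
Choose nonzero points $p_n\in(-n,n)^n$, for $n\ge2$, so that every nonzero finitely supported rational sequence occurs infinitely often. Start from the Euclidean metric $g_2$. Apply Lemma~\ref{lem:h} to $g_n$, $p_n$ and $\eps=2^{-n}$ to obtain $a_n$ and $g_{n+1}$. On the open set $O_n=\{x\in\ell^2:\sup_j|x_j|<n\}$ define
\[
\sigma=g_n+\sum_{m\ge n}a_m^2\,dx_{m+1}^2 .
\]
These definitions are compatible and the sets $O_n$ exhaust $\ell^2$. On $O_n$, the metric is the product of a finite dimensional metric and a constant weak metric. So it is smooth, it admits the Levi-Civita covariant derivative, and $|K|\le1$.

The curve of the $n$-th step lies in $O_{n+1}$, hence $d(0,p_n)\le2^{-n}$. Thus $d(0,\cdot)$ vanishes on a dense subset of $\ell^2$. It is continuous, so $d\equiv0$.
\end{proof}

\section{The role of the Levi-Civita covariant derivative}

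The proof of Theorem~\ref{thm:banach} follows a Killing field along a short curve, through the transport equations of Kostant \cite{Kos55}. To start them we need the derivative of the field to be bounded for the weak norm. This comes from a classical lemma of Krein and Lax \cite{Lax54}.

\begin{lemma}\label{lem:lax}
Let $A$ be a bounded operator on a Banach space, skew-symmetric for a continuous scalar product. Then its operator norm with respect to that scalar product satisfies $|A|\le\|A\|$.
\end{lemma}

\begin{proof}
If $|x|=1$, the Cauchy--Schwarz inequality gives $|A^mx|^2\le|A^{2m}x|$. Hence
\[
|Ax|\le|A^{2^n}x|^{2^{-n}}\le\|A\|\,(C\|x\|)^{2^{-n}},
\]
and we let $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:banach}]
For each $w\in\g$, the function $\ban{\Gamma_xy,w}$ is continuous in $(x,y)$, by \eqref{eq:Gamma}. The closed graph theorem shows that $\Gamma:\g\times\g\to\g$ is separately continuous, hence bounded. By polarization, the bound on the sectional curvature gives a constant $\Lambda$ with $|R(x,y)z|\le\Lambda|x||y||z|$.

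Let $\gamma:[0,1]\to G$ be a piecewise smooth curve from $e$ to $p$, of length $\ell$, and put $u=\gamma^{-1}\dot\gamma$. Fix $x_0\in\g$. The curve $x(t)=\Ad_{\gamma(t)^{-1}}x_0$ satisfies
\[
\dot x=-[u,x]=-\Gamma_ux+\Gamma_xu.
\]
Solve the linear equation $\dot P=P\,\Gamma_u$, $P(0)=\Id$, in the bounded operators of $\g$. Each $P(t)$ is invertible and preserves $\ban{\cdot,\cdot}$. For $X=Px$ and $A=P\,\Gamma_xP^{-1}$ we compute
\[
\dot X=APu,\qquad\dot A=P\big([\Gamma_u,\Gamma_x]-\Gamma_{[u,x]}\big)P^{-1}=P\,R(u,x)P^{-1}.
\]
By Lemma~\ref{lem:lax}, the function $m(t)=|X(t)|+|A(t)|$ is finite and continuous. It satisfies
\[
m(t)\le m(0)+(1+\Lambda)\int_0^t|u(s)|\,m(s)\,ds,
\]
where $m(0)=|x_0|+|\Gamma_{x_0}|$ does not depend on $\gamma$. Gronwall's inequality yields
\[
\big|\,|\Ad_{p^{-1}}x_0|-|x_0|\,\big|\le|X(1)-X(0)|\le m(0)\,\ell\,e^{(1+\Lambda)\ell}.
\]
If $d(e,p)=0$, we let $\ell\to0$ and conclude that $\Ad_p$ is an isometry.

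Suppose now that $d\equiv0$. Then the scalar product is $\Ad$-invariant, so $U=0$ and $k(x,y)=\frac14|[x,y]|^2$. The curvature bound gives $|[x,y]|\le C|x||y|$. Along any curve as above, $|\dot x|\le C|u||x_0|$, and therefore $|\Ad_{p^{-1}}x_0-x_0|\le C\ell|x_0|$. Letting $\ell\to0$, we see that $\Ad$ is trivial. So $G$ is abelian. If it is simply connected, then it is the additive group of $\g$ and $d(x,y)=|x-y|$, which forces $\g=0$.
\end{proof}

\section{Blow-up of the sectional curvature in nilpotent groups}

Let $\g$ be as in Theorem~\ref{thm:nil}. We write $\g^1=\g$ and $\g^{j+1}=[\g,\g^j]$, and we fix $s$ with $\g^{s+1}=0$.

\begin{proposition}\label{prop:nondeg}
If $|[x,y]|\le L|x||y|$ for all $x,y\in\g$, then $K$ is defined on all planes and bounded, and $d$ separates points.
\end{proposition}

\begin{proof}
The first claim follows from \eqref{eq:arnold}, since $|U(x,y)|\le L|x||y|$. For a curve $\gamma$ starting at $0$, the left logarithmic derivative is
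\[
u=\sum_{i<s}\frac{(-\ad\gamma)^i}{(i+1)!}\,\dot\gamma.
\]
Inverting, $\dot\gamma$ is a universal polynomial in $\ad\gamma$ applied to $u$. Thus $|\dot\gamma|\le C|u|$ as long as $|\gamma|\le1$, with $C=C(L,s)$. It follows that $C\,d(0,x)\ge\min\{1,|x|\}$.
\end{proof}

The curvature of a plane containing a central vector is nonnegative and controls the corresponding component of the Lie product, as in finite dimensions \cite{Mil76}. To move up the lower central series we must deal with the second term of \eqref{eq:arnold}, which has no sign.

\begin{proposition}\label{prop:bracket}
If $\overline K\le\kappa$ on all planes, for some $\kappa\ge0$, then the Lie product is bounded for $|\cdot|$.
\end{proposition}

\begin{proof}
We prove by descending induction on $j$ that there are constants $L_j$ with
\begin{equation}\label{eq:ind}
|\ban{[a,b],z}|\le L_j|a||b||z|\qquad\text{for all }a,b\in\g,\ z\in\g^j.
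\end{equation}
The case $j=1$ is our claim, and $L_{s+1}=0$. Assume \eqref{eq:ind} for $j+1$ and put $L=L_{j+1}$. Choosing $z=[a,x]$, we get
\begin{equation}\label{eq:adx}
|[a,x]|\le L|a||x|\qquad\text{for all }a\in\g,\ x\in\g^j.
\end{equation}
Let $x\in\g^j$ and $y\in\g$. By \eqref{eq:adx}, $q(x,y)\ge-2L^2|x|^2|y|^2$. The functional $U(x,x):w\mapsto\ban{[w,x],x}$ is a vector $h(x)\in H$, and
\begin{equation}\label{eq:h}
|h(x)|\le L|x||Px|,
\end{equation}
where $P$ is the orthogonal projection of $H$ onto the closure of $\g^{j+1}$. Write $u_y=U(y,y)$ and $c=\kappa+2L^2$. The curvature bound gives
\begin{equation}\label{eq:key}
\limsup_F\Big(|U(x,y)_F|^2-u_y\big(h(x)_F\big)\Big)\le c|x|^2|y|^2.
\end{equation}
We claim that
\begin{equation}\label{eq:claim}
|U(x,y)|\le(\sqrt{sc}+L)|x||y|.
\end{equation}
Since $\ban{[w,y],x}=2U(x,y)(w)-\ban{[w,x],y}$, this and \eqref{eq:adx} will prove \eqref{eq:ind} for $j$.

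\emph{Case 1: $u_y\in H$ for every $y\in\g$.} Take $z_n\in\g^{j+1}$ with $z_n\to Px$ in $H$, and put $x_n=x-z_n\in\g^j$. Then $h(x_n)\to0$ by \eqref{eq:h}, and $\lim|x_n|\le|x|$. So \eqref{eq:key} gives $\limsup_n|U(x_n,y)|\le\sqrt c\,|x||y|$. By the induction hypothesis and \eqref{eq:adx}, we also have $|U(z_n,y)|\le L|z_n||y|$. Adding the two bounds proves \eqref{eq:claim}.

\emph{Case 2: $u=u_{y_0}$ is unbounded for some $y_0\in\g$.} We first show that $h=h(x)$ belongs to $\g$. Suppose not, and fix a finite dimensional $F_0\subset\g$. Since $h\notin F_0$, there is $w_0\in\g\cap F_0^\perp$ with $\ban{h,w_0}>0$. The functional $u$ is unbounded on $\g\cap F_0^\perp$, so this space contains vectors $w_n$ with $|w_n-w_0|\to0$ and $u(w_n)\to-\infty$. For $F_n=F_0\oplus\R w_n$ we find
\[
u(h_{F_n})=u(h_{F_0})+\frac{\ban{h,w_n}\,u(w_n)}{|w_n|^2}\longrightarrow-\infty.
\]
As $F_0$ is arbitrary, this contradicts \eqref{eq:key} for $y=y_0$.

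Thus $h\in\g$, and \eqref{eq:key} becomes
\begin{equation}\label{eq:key2}
|U(x,y)|^2\le c|x|^2|y|^2+\ban{[h,y],y}\qquad\text{for all }y\in\g.
\end{equation}
In particular $\ban{[h,y],y}\ge-c|x|^2$ for all unit vectors $y$. Each such vector lies in an $\ad h$-invariant subspace of dimension at most $s$, on which $\ad h$ is nilpotent and so has trace zero. Computing the trace in an orthonormal basis containing $y$, we get $\ban{[h,y],y}\le(s-1)c|x|^2$. Now \eqref{eq:key2} gives \eqref{eq:claim}.
\end{proof}

Theorem~\ref{thm:nil} follows from Propositions~\ref{prop:nondeg} and~\ref{prop:bracket}. In step two, the estimate \eqref{eq:ind} for $j=2$ already bounds the Lie product. Its proof only uses planes containing a central vector, and on these $\overline K$ is a true limit, with values in $[0,+\infty]$.

We finally return to Hilbertian H-type groups \cite{MT24}. Such a group is a Hilbert space $\M=\mathbb V\oplus\mathbb W$, with Hilbert product $(\cdot,\cdot)$, where $\mathbb W$ is finite dimensional, central and contains $[\M,\M]$. The operators on $\mathbb V$ defined by $(J_zx,y)=(z,[x,y])$, for $z\in\mathbb W$, satisfy $J_z^2=-(z,z)\Id$.

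\begin{corollary}\label{cor:Htype}
Consider any weak, left invariant metric with degenerate geodesic distance on a Hilbertian H-type group $\M$. Then there are planes $\Pi_n$ whose $B$-adjoint vectors all belong to $\M$ and such that $K(\Pi_n)\to+\infty$.
\end{corollary}

\begin{proof}
Write $\ban{\cdot,\cdot}=(\cdot,A\,\cdot)$, where $A$ is bounded and has dense range. By Proposition~\ref{prop:nondeg} and the finite dimension of $\mathbb W$, there is $z\in\mathbb W$ such that the form $\omega(y,w)=\ban{[y,w],z}$ is unbounded for $|\cdot|$. We have $\omega(y,w)=(J_{z'}y_1,w)$ for some nonzero $z'\in\mathbb W$, where $y_1$ is the component of $y$ in $\mathbb V$. So $B(z,y)\in\M$ exactly when $J_{z'}y_1\in A(\M)$.

Since $\mathbb V$ is closed and of finite codimension, $A(\M)\cap\mathbb V$ is dense in $\mathbb V$. As $J_{z'}$ is invertible, the vectors $y$ with $B(z,y)\in\M$ form a dense subspace containing $\mathbb W$. We can therefore choose $y_n$ in this subspace with $|B(z,y_n)|/|y_n|\to\infty$. Subtracting a projection on $\mathbb W$, we may assume that $\ban{y_n,\mathbb W}=0$. Then $B(y_n,y_n)$, $B(y_n,z)$ and $B(z,z)$ vanish, and \eqref{eq:arnold} gives
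\[
K(\spn\{z,y_n\})=\frac{|B(z,y_n)|^2}{4|z|^2|y_n|^2}\longrightarrow+\infty.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{Arn66} V.~I. Arnold, \emph{Sur la g\'eom\'etrie diff\'erentielle des groupes de Lie de dimension infinie et ses applications \`a l'hydrodynamique des fluides parfaits}, Ann. Inst. Fourier \textbf{16} (1966), 319--361.

\bibitem{BHP20} M.~Bauer, P.~Harms and S.~C. Preston, \emph{Vanishing distance phenomena and the geometric approach to SQG}, Arch. Ration. Mech. Anal. \textbf{235} (2020), 1445--1466.

\bibitem{BBG83} E.~Berger, R.~Bryant and P.~Griffiths, \emph{The Gauss equations and rigidity of isometric embeddings}, Duke Math. J. \textbf{50} (1983), 803--892.

\bibitem{Bir37} G.~Birkhoff, \emph{Representability of Lie algebras and Lie groups by matrices}, Ann. of Math. \textbf{38} (1937), 526--532.

\bibitem{EM02} Y.~Eliashberg and N.~Mishachev, \emph{Introduction to the $h$-principle}, Graduate Studies in Mathematics 48, Amer. Math. Soc., 2002.

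\bibitem{EP93} Y.~Eliashberg and L.~Polterovich, \emph{Bi-invariant metrics on the group of Hamiltonian diffeomorphisms}, Internat. J. Math. \textbf{4} (1993), 727--738.

\bibitem{Kos55} B.~Kostant, \emph{Holonomy and the Lie algebra of infinitesimal motions of a Riemannian manifold}, Trans. Amer. Math. Soc. \textbf{80} (1955), 528--542.

\bibitem{Lax54} P.~D. Lax, \emph{Symmetrizable linear transformations}, Comm. Pure Appl. Math. \textbf{7} (1954), 633--647.

\bibitem{Lu26} Y.~Lu, \emph{Vanishing geodesic distance phenomenon and boundedness of curvatures}, arXiv:2611.20941.

\bibitem{MT20} V.~Magnani and D.~Tiberio, \emph{A remark on vanishing geodesic distances in infinite dimensions}, Proc. Amer. Math. Soc. \textbf{148} (2020), 3653--3656.

\bibitem{MT23} V.~Magnani and D.~Tiberio, \emph{On the Michor--Mumford phenomenon in the infinite dimensional Heisenberg group}, arXiv:2106.14098.

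\bibitem{MT24} V.~Magnani and D.~Tiberio, \emph{The Michor--Mumford conjecture in Hilbertian H-type groups}, arXiv:2404.04583.

\bibitem{MMM13} M.~Micheli, P.~W. Michor and D.~Mumford, \emph{Sobolev metrics on diffeomorphism groups and the derived geometry of spaces of submanifolds}, Izv. Math. \textbf{77} (2013), 541--570.

\bibitem{MM05} P.~W. Michor and D.~Mumford, \emph{Vanishing geodesic distance on spaces of submanifolds and diffeomorphisms}, Doc. Math. \textbf{10} (2005), 217--245.

\bibitem{Mil76} J.~Milnor, \emph{Curvatures of left invariant metrics on Lie groups}, Adv. Math. \textbf{21} (1976), 293--329.

\bibitem{Woj98} W.~Wojty\'nski, \emph{Quasinilpotent Banach--Lie algebras are Baker--Campbell--Hausdorff}, J. Funct. Anal. \textbf{153} (1998), 405--413.

\end{thebibliography}

\end{document}
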